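# Charge ordering and reentrant superconductivity in granular superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pseudospin one model of a granular superconductor is studied on three-dimensional arrays with a large but finite coordination number. We prove that the superconducting transition is reentrant when the intergrain repulsion exceeds the charge ordering threshold. At zero temperature a first-order transition separates a charge ordered insulator from a superconductor. At low temperature $T$ the superconducting region advances into the insulator by at least a constant times $T^4$. An array with fixed couplings can therefore become superconducting and then lose phase coherence completely on further cooling. No offset charges, disorder or dissipation are needed. The cause is the entropy of long-wavelength phase fluctuations, which mean-field theory omits.

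## I. Introduction

In an array of small superconducting grains, Josephson tunneling tends to lock the phases while the charging energy tends to fix the charges. Whether this competition can destroy superconductivity on cooling has been debated since the work of Šimánek and Efetov [1]. Granato and Continentino [2] examined the question in the pseudospin one model. Their mean-field renormalization group, applied below the charge ordering threshold, gave no reentrance. Above the threshold, identified by Fazekas [3], they obtained a first-order line in mean-field theory.

Fazekas had also studied reentrance in this model by a pair approximation. Later mean-field work on the phase model found it only with long-range interactions or offset charges in dimensions above one [4,5], and it disappears in a self-consistent phonon treatment [6]. Simulations have shown a reentrant phase stiffness in two-dimensional arrays [7], and a superfluid of hard-core bosons that solidifies on heating [8]. Order produced by heating has recently been proved for classical models with unbounded occupation numbers [9]. We know of no proof either way for the pseudospin one model.

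In this paper we prove that the model is reentrant above the threshold when the coordination number is large. The physical mechanism is the one behind the minimum in the melting curve of $^4$He [10]: at a first-order transition, heating favors the phase with more low-energy modes. We show that the thermal free energy gain is at least of order $T^4$ in the superconductor, and exponentially small in the insulator all the way up to the transition.

We use the chessboard method for first-order transitions [11,12]. Its large-spin quantum version [13] requires temperatures above a threshold set by the spin size. We work with world lines in space and imaginary time, which allows us to reach $T=0$.

## II. Pseudospin One Model

Each grain $i$ carries a spin one, with $S_i^z$ its excess number of Cooper pairs. The Hamiltonian of Ref. [2] is

$$H=2U\sum_i (S^z_i)^2+4V\sum_{\langle ii'\rangle}S^z_iS^z_{i'}-\frac E4\sum_{\langle ii'\rangle}(S^+_iS^-_{i'}+S^-_iS^+_{i'}).\tag{1}$$

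We place $N$ grains in each cell $r$ of a periodic simple cubic lattice of even side $L$. Two grains are neighbors when their cells are. All grains are equivalent, the coordination number is $c=6N$, and there are $\mathcal N=NL^3$ grains. The thermodynamic limit is taken at fixed $N$.

We set $2U=k_B=1$, $\beta=1/T$, and

$$w=2cV/U,\qquad j=cE/4U .$$

The charge ordering condition $V/U>1/c$ reads $w>2$. We fix such a $w$ and define $j_0>1/2$ and $m_0$ by

$$w=j_0+1+\frac1{4j_0},\qquad m_0^2=1-\frac1{4j_0^2}.$$

Add a term $-h\sum_iS^x_i$ to $H$. Let $f(T,j,h)$ be the free energy per grain as $L\to\infty$, with $h=0$ when omitted. The superconducting order parameter is

$$m(T,j)=\lim_{h\downarrow0}\frac{f(T,j,0)-f(T,j,h)}h .$$

The charge order parameter $m_z$ is defined in the same way with a staggered field along $z$. By concavity these limits are infima of continuous functions. Hence $m$ and $m_z$ are upper semicontinuous in $(T,j)$, including at $T=0$.

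**Theorem.** *For every $w>2$ there are positive constants $A,\kappa,K,N_0$ with the following property. For each $N\ge N_0$ there is a coupling $j_*$, tending to $j_0$ as $N\to\infty$, such that for $0\le T\le A/\ln N$:*

*(a) if $j\ge j_*-\kappa T^4/N$, then $m(T,j)\ge m_0/2$;*

*(b) if $0<j<j_*-KT$, then $m(T,j)=0$ and $m_z(T,j)\ge 3/4$.*

In particular, $m$ jumps at $j_*$ when $T=0$. Now take any $j$ with $0<j_*-j\le\kappa A^4/(N\ln^4N)$. The array is superconducting for

$$[N(j_*-j)/\kappa]^{1/4}\le T\le A/\ln N,$$

and it is a charge ordered insulator with $m=0$ for $T<(j_*-j)/K$. This is the reentrant transition.

Below, constants $C$ depend only on $w$ unless further dependence is indicated.

## III. Mean Field and Infrared Bounds

Rotate the spins of the odd cells by $\pi$ about the $x$ axis. Let $s_r^\alpha$ and $p_r$ be the cell averages of $S^\alpha_i$ and $(S^z_i)^2$, and put $z_r=s^z_r$. Then $H=\frac N3\sum_{\langle rr'\rangle}B_{rr'}$, where

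$$B_{rr'}=\tfrac12(p_r+p_{r'})-\tfrac w2z_rz_{r'}-\tfrac j2G-\tfrac h2(s^x_r+s^x_{r'}),\qquad G=s^x_rs^x_{r'}-s^y_rs^y_{r'} .$$

Write $g_L=\langle G\rangle$ and let $Z$ be the partition function. Since $\partial_j\ln Z=\beta\mathcal Ng_L/2$, the correlation $g_L$ is nondecreasing in $j$. Also $\|G\|\le2$, so $f$ is 1-Lipschitz in $j$.

Suppose that all grains of one cell are in a state $\rho$ and all grains of a neighboring cell are in a state $\rho'$. At $h=0$ the mean of $B$ is

$$e_j(\rho,\rho')=\tfrac12[u(\rho)+u(\rho')]+\tfrac w4(z-z')^2+\tfrac j4|\mathbf t-\mathbf t'|^2,\qquad u=p-\tfrac w2z^2-\tfrac j2|\mathbf t|^2 .$$

Here $p$ and $z$ are the means of $(S^z)^2$ and $S^z$, and $\mathbf t$ is the mean in-plane spin before the rotation. The charge ordered states $z=z'=\pm1$ have energy $e_C=1-w/2$.

Put $y=\sqrt{p^2-z^2}$. Positivity of $\rho$ gives $|\langle S^+\rangle|\le\sqrt{2\rho_{00}}\,(\sqrt{\rho_{11}}+\sqrt{\rho_{-1,-1}})$, that is, $|\mathbf t|^2\le2(1-p)(p+y)$. Substituting this at $j=j_0$ yields

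$$u-e_C\ \ge\ \frac{(1-p)(p-y)}{4j_0}+\frac{[(2j_0-1)(1-p)-(2j_0+1)y]^2}{8j_0}.\tag2$$

Therefore $\min e_{j_0}=e_C$, and the minimizers have

$$(z,z',G)=(1,1,0),\quad(-1,-1,0)\quad\text{or}\quad(0,0,m_0^2).\tag3$$

The last is attained by $\sqrt{1-p}\,|0\rangle+\sqrt{p/2}\,(|1\rangle+|{-1}\rangle)$ with $p=(2j_0-1)/4j_0$.

**Lemma 1.** *The following hold as $N\to\infty$, uniformly in $L$.*

*(i) If $j_1>0$, $\Phi$ is continuous and $e_{j_1}-e_C\ge\Phi(z,z')$ for all $\rho,\rho'$, then*
$$B_{rr'}-\Phi(z_r,z_{r'})\ge e_C-o(1)-h-(j-j_1)_+ .$$

*(ii) If $h=0$, $T\to0$ and $j\to j_0$, then $g_L=m_0^2(1-\langle z_r^2\rangle)+o(1)$.*

*(iii) If $h=0$, $T\to0$ and $j$ is fixed, then $g_L\le o(1)$ for $j<j_0$, and $g_L\ge m_0^2-o(1)$ for $j>j_0$.*

*Proof.* Pair the grains of the two cells. By the quantum de Finetti theorem [14], permutation invariant states of the $N$ pairs converge along subsequences to mixtures of product states. Polynomials in cell averages, and continuous functions of $z_r,z_{r'}$, converge accordingly.

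Applied to an invariant ground state of $B-\Phi$, this proves (i) for $j=j_1$, $h=0$. A rotation of one cell about $z$ reverses the sign of $j$, so convex combinations give $0\le j\le j_1$. Norm bounds give the remaining terms.

In the Gibbs state, the variational principle gives $\langle B\rangle\le\min e_j+T\ln3$. In case (ii) the limiting mixture is thus carried by (3), which proves the claim. For (iii), combine this upper bound with $\langle B\rangle\ge e_C-o(1)-(j-j_0)g_L/2$, using the trial states (3). ∎

We also need the infrared bound. Before the rotation, consider reflection in a plane between cells, combined with the antiunitary map that fixes $S^x,S^y$ and reverses $S^z$. Under this map $\vartheta$, the Hamiltonian has the reflection positive form $H_++\vartheta H_+-\sum D\,\vartheta D$.

Gaussian domination [11,15] bounds the Duhamel function of a Fourier mode of the total cell spin by $CNT/(j|k|^2)$. The corresponding double commutator is at most $CN(1+j)$. The Falk–Bruch inequality [15] then gives, for $T,h\le1$ and $k\ne0$,

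$$\langle|\hat s^\alpha_k|^2\rangle\le\frac CN\Big(\frac T{|k|^2}+\frac1{|k|}\Big).\tag4$$

Here $\hat s_k=L^{-3/2}\sum_re^{ikr}s_r$, with $\alpha=x,y$ taken before the rotation and $\alpha=z$ after it. For $\alpha=x,y$, the constant is uniform for $j$ bounded away from zero.

Summing (4) over $k$ shows that, at $h=0$, $g_L$ differs by at most $C/N$ from the mean square of the in-plane spin averaged over the array. At $T>0$, the square of a spontaneous order parameter is at least the limiting mean square of the corresponding average in the symmetric Gibbs state [16]. Applied to the $x$ component, this gives

$$\limsup_{L\to\infty} g_L\le 2m^2+C/N\qquad(h=0,\ 0<T\le1).\tag5$$

## IV. Phase Fluctuations

We now show that a superconducting ground state forces a Debye term in the free energy. The trial states are slow phase twists, as in the usual proofs of Goldstone's theorem. We take the twists at random and bound their entropy by the information they carry. The argument holds for every $N\ge1$.

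**Lemma 2.** *For $T\le1$,*
$$f(0,j)-f(T,j)\ge\kappa_1\,m(0,j)^8\,T^4/N,$$
*where $\kappa_1>0$ is independent of $N$ and uniform for $j$ in compact subsets of $(0,\infty)$.*

*Proof.* We work before the rotation and let $C$ depend on $j$. Let $\rho_0$ be the $T\to0$ Gibbs state in a field $h>0$, and let $m_L=\langle s^x_r\rangle$. By concavity, $\liminf m_L\ge m(0,j)$.

Fix $0<q\le1$ and put $\mathcal K=\{k:0<|k|\le q\}$. Let $\Pi$ project real functions of $r$ onto these modes. Let $\theta$ be a centered Gaussian field with covariance $v\Pi$, where $v=1/(Nq)$, and denote its average by $\mathbb E$. The trial state is

$$\rho=\mathbb E\,[\mathcal U_\theta\rho_0\,\mathcal U_\theta^*],\qquad \mathcal U_\theta=\exp\Big(i\sum_r\theta_rNs^z_r\Big).$$

*Energy.* Terms odd in $\theta$ average to zero. The Josephson operator of a bond between cells has norm at most $jN/3$, and $\sum_{\langle rr'\rangle}\mathbb E(\theta_r-\theta_{r'})^2\le vq^2|\mathcal K|$. So the energy of $\rho$ exceeds that of $\rho_0$ by at most

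$$|\mathcal K|\,(jq/6+h/2q).$$

*Entropy.* Measure the commuting operators $s^y_r$, with outcomes $Y_r$. Holevo's inequality [17] says that the entropy of $\rho$ is at least the mutual information $I(\theta;Y)$.

Given $\theta$, and up to the sign convention for $\theta$, the outcomes are those of $s^y_r\cos\theta_r+s^x_r\sin\theta_r$ in the state $\rho_0$. For large $L$ we have $\mathbb E\theta_r^2\le1$, so

$$\mathbb E\,\theta\cdot\Pi Y=m_L\sum_r\mathbb E\,\theta_r\sin\theta_r\ge\tfrac12m_Lv|\mathcal K|.$$

The measured operator differs from $s^y_r$ by at most $2|\theta_r|$ in norm. Equation (4) at $T=0$ therefore gives

$$\mathbb E|\Pi Y|^2\le2\sum_{k\in\mathcal K}\langle|\hat s^y_k|^2\rangle+8v|\mathcal K|\le Cv|\mathcal K| .$$

The squared correlation coefficient $\varrho^2$ of the vectors $\theta$ and $\Pi Y$ is thus at least $m_L^2/C$. The best multiple of $\Pi Y$ approximates $\theta$ with mean square error $(1-\varrho^2)v|\mathcal K|$. Since a Gaussian maximizes entropy at given mean square,

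$$I(\theta;Y)\ge-\tfrac12|\mathcal K|\ln(1-\varrho^2)\ge|\mathcal K|m_L^2/2C .$$

Apply the variational principle, let $L\to\infty$, and then let $h\to0$. We obtain

$$f(T,j)-f(0,j)\le\frac{q^3}{6\pi^2N}\Big(\frac{jq}6-\frac{T\,m(0,j)^2}{2C}\Big).$$

Choose $q$ to be a small multiple of $T\,m(0,j)^2$. ∎

## V. Charge Ordering

We need to control the insulator up to the point where it coexists with a gapless phase. A finite-order expansion in $1/N$ could not show that $m$ vanishes exactly.

### A. World lines

After the rotation, put $n_i=1-S^z_i\in\{0,1,2\}$, and call a grain *excited* if $n_i>0$. Expand $Z$ in the off-diagonal terms. A configuration $\omega$ consists of trajectories $n_i(\tau)$ on a time circle of length $\beta$.

There are two kinds of jumps. At a *Josephson event*, two neighbors both jump up or both jump down by one. At a *field event*, one grain jumps. With $\#J$ and $\#F$ the numbers of these events, the weight is

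$$W(\omega)=\Big(\frac jc\Big)^{\#J}\Big(\frac h{\sqrt2}\Big)^{\#F}\exp\Big(-\!\int\! d\tau\Big[\sum_i\big((w-2)n_i+n_i^2\big)-\frac wc\sum_{\langle ii'\rangle}n_in_{i'}\Big]\Big).\tag6$$

The total weight is $\tilde Z=Ze^{\beta\mathcal Ne_C}\ge1$. We write $P$ for the normalized measure. It is symmetric under $n\to2-n$.

A *strand* is a maximal time interval on which a given grain has $n_i\ge1$, or one on which it has $n_i\ge2$. Josephson events join strands into *lines*. A line is a closed loop, an open line ending at two field events, or a full time circle. Its *size* $|\gamma|$ is its number of events plus its total duration.

Since $w-1>j_0$, we can fix $\delta\le1/8$ and $a,\lambda>0$, with $a\le j_0/2$, such that

$$\mu:=w-1-w\delta>2\lambda+(j_0+a)e^{2\lambda}.$$

We will choose a large integer $\ell$ and may decrease $a$. Throughout this section $N$ is large and

$$0<j\le j_0+a,\qquad0\le h\le1/N,\qquad0<T\le A/\ln N,\qquad A=1/(10\ell).\tag7$$

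Let $\mathcal L$ be the event that $z_r(\tau)\ge1-\delta$ for all $r,\tau$. On $\mathcal L$, removing lines lowers the bracket in (6) by at least $\mu$ for each unit of $n$ removed. Indeed, the on-site term drops by at least $w-1$ per unit, and the loss of attraction is at most $w\delta$ per unit. Hence, for any family $\Gamma$ of lines of $\omega$,

$$W(\omega)\le W(\omega-\Gamma)\prod_{\gamma\in\Gamma}\zeta(\gamma),\qquad\zeta(\gamma)=(j/c)^{\#J}(h/\sqrt2)^{\#F}e^{-\mu\,\mathrm{duration}(\gamma)} .\tag8$$

We regard $\zeta$ as a measure on lines, keeping two copies of each full circle for the two levels. The pair $(\omega-\Gamma,\Gamma)$ determines $\omega$. Expanding the product therefore gives, for any $\varphi\ge0$,

$$\Big\langle1_{\mathcal L}\prod_{\gamma\in\omega}(1+\varphi(\gamma))\Big\rangle\le\exp\int\varphi\,d\zeta .\tag9$$

We also have

$$\int e^{2\lambda|\gamma|}d\zeta\le C\beta L^3 .\tag{10}$$

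To see this, choose a starting grain and time, which gives $N\beta L^3$, and follow the line. The time direction reverses at each Josephson event. After integrating over its duration and summing over the $c$ neighbors, a strand followed by such an event contributes at most $je^{2\lambda}/(\mu-2\lambda)<1$. The series over the number of strands thus converges.

In a loop, the last strand and event are determined by the others. They contribute $O(1/c)$, which cancels $N$. In an open line the ends contribute $O(h^2)$, and $Nh^2\le1$. The circles contribute $2NL^3e^{-(\mu-2\lambda)\beta}\le2L^3$. This proves (10).

### B. Blocks

Write $\beta=\Theta\tau_0$, with $\Theta$ a multiple of 4 and $\ell\le\tau_0\le2\ell$. Take $L$ to be a multiple of $4\ell$. Divide space-time into *boxes* of $\ell^3$ cells and duration $\tau_0$. A *block* is a cube of $2^4$ boxes, indexed by its first box.

Distances between blocks are measured in the sup norm of their indices. Blocks at distance one are *adjacent*, and they overlap. The blocks fall into 16 classes, each of which tiles space-time. If a class has $\mathfrak n$ blocks, then $\beta L^3\le32\ell^4\mathfrak n$.

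A block has *type* $\sigma\in\{0,\pm1\}$ if $|z_r(\tau)-\sigma|\le\delta$ throughout it. A block of type 1 is *quiet* if:

- (Q1) every connected piece of a line inside it has size less than $\ell/4$;
- (Q2) it contains at most $N^{1/4}$ pieces of strands;
- (Q3) it contains no point with $n_i=2$.

For type $-1$ we replace $n$ by $2-n$. A block is *good* if it has type 0 or is quiet, and *bad* otherwise. Adjacent good blocks have the same type.

The measure $P$ is reflection positive in time, because the matrix elements are symmetric. It is also reflection positive in planes between cells. The two sides are coupled there only by factors $\exp(\frac{wN}6\int z_rz_{r'}d\tau)$ and by the matching of times and signs of the crossing events, and both are positive definite kernels.

The chessboard estimate [11] therefore applies. For reflection symmetric events $\mathcal A_b$ in distinct blocks $b$ of one class,

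$$P\Big(\bigcap_b\mathcal A_b\Big)\le\prod_b\mathfrak z(\mathcal A_b),\qquad\mathfrak z(\mathcal A)=P(\mathcal A\text{ occurs in every block of the class})^{1/\mathfrak n}.\tag{11}$$

**Lemma 3.** *Given $\epsilon>0$, we can choose $\ell$, then $a$, then $N_0$, so that under (7) every set $\mathcal B$ of blocks satisfies*
$$P(\text{all blocks of }\mathcal B\text{ are bad})\le\epsilon^{|\mathcal B|}.$$

*Proof.* Some class contains at least $|\mathcal B|/16$ of the blocks. By (11), it suffices to cover badness by finitely many events whose values of $\mathfrak z$ sum to less than $\epsilon^{16}/4$. By symmetry we need not treat type $-1$ separately. If all blocks of a class have type 1, then $\mathcal L$ holds.

*Type 1, and (Q1) fails.* If this occurs in every block, the lines of size at least $\ell/4$ have total size at least $\mathfrak n\ell/4$. Use (9) and (10) with $\varphi=(e^{\lambda|\gamma|}-1)1_{|\gamma|\ge\ell/4}$. This gives

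$$\mathfrak z\le\exp(-\lambda\ell/4+C\ell^4e^{-\lambda\ell/4}).$$

We fix $\ell$ so large that this is as small as required.

*Type 1, and (Q2) fails.* The number of pieces of strands in the blocks of a class is at most $3\sum|\gamma|$. Taking $\varphi=e^{\lambda|\gamma|}-1$ gives $\mathfrak z\le\exp(-\lambda N^{1/4}/3+C\ell^4)$.

*Type 1, and only (Q3) fails.* Remove all lines in (8). The probability is then at most $e^{C\beta L^3}$ times the probability of the same event for a Poisson process of lines with intensity $\zeta$.

In that process, given their cells and times, the strands choose their grains independently and uniformly. By (Q2), two strands meeting a given block choose the same grain with probability at most $N^{-1/2}$. By (Q1), no strand crosses a whole block, so blocks in alternate time layers involve disjoint sets of strands. Thus $\mathfrak z\le e^{C\ell^4}N^{-1/4}$.

*The block has no type.* Put $d(z,z')=\min_\sigma\max(|z-\sigma|,|z'-\sigma|)$. Since $z_r$ moves in steps of $1/N$, some bond of the block has $d>\delta$ at some time. Divide the time extent of the block into equal intervals of length between $\Delta$ and $2\Delta$, with $\Delta\le1$ chosen below. In one of these intervals, either some bond has $d\ge\delta/2$ throughout, or some cell is touched by at least $\delta N/2$ events.

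For both alternatives we use the following bound. The trace of a time-ordered exponential of Hermitian operators with lowest eigenvalues $E(\tau)$ is at most $3^{\mathcal N}e^{-\int E\,d\tau}$. We also use $Z\ge e^{-\beta\mathcal Ne_C}$, and put $\epsilon_1=o(1)+a+1/N+T\ln3$, with $o(1)$ from Lemma 1(i).

By (3), $e_{j_0}-e_C$ has a positive minimum $\phi_0$ on $\{d\ge\delta/4\}$. Take a continuous $0\le\Phi\le\phi_0$ that vanishes for $d\le\delta/4$ and equals $\phi_0$ for $d\ge\delta/2$. Multiply the weights by $\exp(\frac N3\int\sum_{\langle rr'\rangle}\Phi\,d\tau)$. Lemma 1(i) and Markov's inequality give, for the first alternative,

$$\mathfrak z\le\exp[-N(\phi_0\Delta/3-32\ell^4\epsilon_1)].$$

For the second alternative, specify a cell and an interval in each block. Multiply the weight by $e$ each time an event touches a specified cell during its interval. This changes the Hamiltonian by at most $CN$ per specified cell during that interval. Summing over the choices and using Lemma 1(i) with $\Phi=0$,

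$$\mathfrak z\le C_{\ell,\Delta}\exp[-N(\delta/2-2C\Delta-32\ell^4\epsilon_1)].$$

Choose $\Delta\le\delta/8C$, then $a$ small and $N$ large. ∎

The proof also accommodates field events. We have $W=h^{\#F}W|_{h=1}$ and $Z|_{h=1}\le e^{\beta\mathcal N}Z$. Therefore

$$\mathfrak z(\text{at least }k\text{ field events})\le C_Nh^k.\tag{12}$$

If we require in addition that a given box contain a field event, the bound of Lemma 3 becomes $C_Nh\,\epsilon^{|\mathcal B|}$.

### C. Global configurations

A *slice* consists of the blocks with a given time index. A *contour* $\mathcal C$ is a connected component of the bad blocks of one slice. It *covers* all blocks of that slice within distance $|\mathcal C|$ of it.

Let $\Omega_\sigma$ be the event that at most $1/16$ of each slice is covered and all uncovered blocks have type $\sigma$.

**Lemma 4.** *Fix $\epsilon$ to be a sufficiently small absolute constant.*

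*(i) A given block starts a path of adjacent covered blocks reaching distance $R\ge1$ with probability at most $e^{-R}$. If a given box is also required to contain a field event, the bound is $C_Nhe^{-R}$.*

*(ii) $P(\Omega_1\cup\Omega_0\cup\Omega_{-1})\to1$ as $L\to\infty$.*

*Proof.* (i) The region covered by $\mathcal C$ has diameter at most $3|\mathcal C|$. From the path we can extract a sequence of distinct contours of total size $s\ge R/4$, in which the first covers the starting block and consecutive covered regions touch.

There are at most $2^s$ choices of their sizes and $C^s$ choices of their shapes. Each contour has at most $C|\mathcal C|^4|\mathcal C'|^4$ positions relative to its predecessor $\mathcal C'$. There are thus at most $C^s$ sequences in all, with $C$ absolute. Sum the bound of Lemma 3 over them.

(ii) Put $L'=L/\ell$. With probability tending to one, all contours have size at most $\sqrt{L'}$. In that case, $k$ covered blocks at mutual distances above $4\sqrt{L'}$ require $k$ distinct contours. This has probability at most $32^{-k}$ for small $\epsilon$.

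The $k$th moment of the covered fraction of a slice is therefore at most $32^{-k}+o(1)$. Since $k$ is arbitrary, the fraction exceeds $1/16$ with vanishing probability.

The exterior boundary of a finite connected subset of $\mathbb Z^3$ is connected [18], and for a contour it consists of good blocks. A path between two uncovered blocks of a slice can therefore be diverted around every contour. So all uncovered blocks of a slice have the same type. Consecutive slices have an uncovered position in common, so their types agree. ∎

For a space-time point $\xi$, let $b(\xi)$ be the block whose center is nearest to it. As $\xi$ moves along a line, $b(\xi)$ moves between adjacent blocks. If $b(\xi)$ is quiet and of type 1, then (Q1) prevents the line through $\xi$ from reaching the boundary of that block.

### D. The insulating phase

**Lemma 5.** *Fix $T$ and $j$. If $P(\Omega_0)\to0$ as $L\to\infty$ for all small $h>0$, then $m(T,j)=0$.*

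*Proof.* The mean number of field events in a box is $hN\ell^3\tau_0\langle s^x_r\rangle$. By (12), it is at most $C_Nh^2$ plus the probability that the box contains a field event. By Lemma 4(ii) and symmetry, it suffices to estimate this probability on $\Omega_1$.

The line starting at the field event ends at a second one. If that event lies within $R$ boxes, (11) and (12) bound the probability by $C_{N,R}h^2$. Otherwise the line is long, so $b(\xi)$ is covered for every point $\xi$ on it. Lemma 4(i) then bounds the probability by $C_Nhe^{-R}$.

Thus $m\le C_{N,R}h+C_Ne^{-R}$. Let $h\to0$ and then $R\to\infty$. ∎

The next lemma compares two copies of the system with one copy at half the temperature. The idea of exchanging finite clusters between two copies comes from disagreement percolation [19].

**Lemma 6.** *Let $h=0$. If $\limsup_LP(\Omega_1)>1/16$, then*
$$f(0,j)-f(T,j)\le C_\ell\,e^{-\beta/5\ell}.$$

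*Proof.* Expand the attractive factor in (6). This adds *links* between neighboring excited grains. Given $\omega$, they form a Poisson process of rate $(w/c)n_in_{i'}$.

Take two independent configurations with links. Join their excited points along strands, Josephson events and links, and also wherever the same grain is excited in both at the same time. Call the resulting components *clusters*. The weight of the pair is a product over clusters, and distinct clusters are constrained only to be disjoint.

Call a block bad for the pair if it is bad in either configuration. Call it bad also if it is quiet and of type 1 in both, and contains a link or a point excited in both.

Lemmas 3 and 4(i) hold for this notion. The product measure is reflection positive, and a point excited in both copies is estimated exactly as a failure of (Q3). Given the two configurations, links in disjoint blocks are independent, and a quiet block contains one with probability at most $C\ell N^{-1/2}$.

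Suppose both configurations lie in $\Omega_1$. If $b(\xi)$ is uncovered for the pair, the cluster through $\xi$ is a single short line. Hence $b(\xi)$ is covered for every point $\xi$ of a cluster that winds around the time circle.

All winding clusters therefore lie in the set $X$ of blocks that start a covered path reaching distance $\Theta/2$. Put $\eta=512e^{-\Theta/2}$, and let $\mathfrak m=16\mathfrak n$ be the total number of blocks. By Lemma 4(i) and Markov's inequality, $|X|\le\eta\mathfrak m$ except with probability $1/512$.

Along a subsequence of $L$, both configurations lie in $\Omega_1$ with probability at least $1/256$. So both conditions hold with probability at least $1/512$. We bound the weight of such pairs by treating winding and nonwinding clusters separately, dropping the constraint between them.

*Winding clusters.* There are at most $(e/\eta)^{\eta\mathfrak m}$ choices of $X$. Given $X$, sum over the links and freeze all cells outside $X$ at $n=0$. The resulting Hamiltonian, measured from $\mathcal Ne_C$, has norm at most $CN$ per unfrozen cell, and each unfrozen cell has $3^N$ states. The total weight is thus at most $e^{CN\ell^4|X|}$.

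*Nonwinding clusters.* Each such cluster has two disjoint lifts to the time circle of length $2\beta$. Order the two lifts by a rule that depends only on the cluster, without regard to which configuration supplied each part. Put the part from the first configuration on the first lift, and the part from the second on the second.

This produces a single configuration at inverse temperature $2\beta$ with the same weight. Projecting it back recovers the clusters and hence the original pair. The total weight of nonwinding pairs is therefore at most $\tilde Z(2\beta)$.

Combining the two estimates,

$$\tilde Z(\beta)^2\le512\,\tilde Z(2\beta)\exp\big\{\eta\mathfrak m\,[CN\ell^4+\ln(e/\eta)]\big\}.$$

Since $\Theta\ge\beta/2\ell$, this gives $f(T/2,j)-f(T,j)\le C_\ell e^{-\beta/5\ell}$. Concavity in $T$ gives $f(0,j)-f(T,j)\le2[f(T/2,j)-f(T,j)]$. ∎

Finally, we show that $\Omega_0$ requires many Josephson events. By (3), the function $e_{j_0/2}=\frac34e_{j_0}+\frac14e_{-j_0}$ exceeds $e_C$ by at least some $\phi_1>0$ on $\{|z|,|z'|\le1/2\}$.

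Take a continuous $0\le\Phi\le\phi_1$, supported in that set and equal to $\phi_1$ for $|z|,|z'|\le\delta$. On $\Omega_0$ its space-time average is at least $\phi_1/2$. As in Lemma 3, the total weight of $\Omega_0$ at coupling $j_0/2$ is then at most $e^{-\beta\mathcal N(\phi_1/2-o(1))}$, where $o(1)$ refers to $N\to\infty$.

Changing the coupling to $j\le3j_0/2$ multiplies each weight by at most $3^{\#J}$. With $\nu=\phi_1/8$ and $N$ large, we conclude that

$$P(\Omega_0,\ \#J\le\nu\beta\mathcal N)\to0\qquad(L\to\infty).\tag{13}$$

## VI. Phase Diagram

*Proof of the Theorem.* Decrease $a$ if necessary so that the error in Lemma 1(ii) is at most $m_0^2/8$ for $|j-j_0|\le a$ and large $N$. By (5), for large $N$,

$$\liminf_Lg_L\ge\tfrac58m_0^2\quad\Longrightarrow\quad m\ge m_0/2 .\tag{14}$$

Fix $0<m_1\le m_0/2$ with $8j_0m_1^2\le\nu$, and define

$$j_*=\min\{\,j\in[j_0-a/2,\ j_0+a/2]:\ m(0,j)\ge m_1\}.$$

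The set is closed by upper semicontinuity. By Lemma 1(iii), (14) and upper semicontinuity, it contains any fixed $j\in(j_0,j_0+a/2]$ once $N$ is large. Thus $j_*$ exists and $\limsup j_*\le j_0$.

*Part (a).* Put $\kappa=\kappa_1m_1^8/4$. Let $T>0$ and $j_*-\kappa T^4/N\le j\le j_*$. Lemma 2 at $j_*$ and the Lipschitz bound in $j$ give

$$f(0,j)-f(T,j)\ge2\kappa T^4/N .$$

For $T\le A/\ln N$ and large $N$, this exceeds $C_\ell e^{-\beta/5\ell}$. Lemma 6 then forces $\limsup P(\Omega_1)\le1/16$, and the same holds for $\Omega_{-1}$.

By Lemma 4(ii), $\limsup\langle z_r^2\rangle\le\frac2{16}+\delta^2+\frac1{16}<\frac14$. Lemma 1(ii) gives $\liminf g_L\ge\frac58m_0^2$. Since $g_L$ is nondecreasing, this bound extends to all larger $j$.

Now (14) proves (a) for $T>0$, and upper semicontinuity proves it for $T=0$. The bound on $g_L$ at $j_*$, together with Lemma 1(iii), also shows that $\liminf j_*\ge j_0$.

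*Part (b).* Let $0<j<j'<j_*$, with $j'$ close to $j_*$. Then $m(0,j')<m_1$, so $m(T',j')<m_1$ for all small $T'$. By (5), $\limsup g_L\le\nu/2j_0$ at $(T',j')$ when $N$ is large. Integrate from $j$ to $j'$ using the monotonicity of $g_L$, and let $T'\to0$ and $j'\to j_*$. This gives

$$f(0,j)-f(0,j_*)\le(j_*-j)\,\nu/4j_0 .$$

For $T>0$ and $h\ge0$ it follows that

$$f(T,j,h)-f(T,j_*,h)\le(j_*-j)\,\nu/4j_0+T\ln3+h .$$

Markov's inequality gives

$$P(\#J>\nu\beta\mathcal N)\le(j/j_*)^{\nu\beta\mathcal N}\,Z(j_*)/Z(j).$$

Since $\ln(j_*/j)\ge(j_*-j)/2j_0$, the right side tends to zero whenever

$$(j_*-j)\,\nu/4j_0>T\ln3+h .$$

Put $K=4j_0\ln3/\nu$. For $j<j_*-KT$ and all small $h\ge0$, equation (13) now gives $P(\Omega_0)\to0$. Lemma 5 yields $m(T,j)=0$.

On $\Omega_{\pm1}$, the average of $z_r$ over the array at a fixed time has modulus at least $\frac{15}{16}\cdot\frac78-\frac1{16}>\frac34$. Hence $m_z\ge3/4$ by Ref. [16], and this extends to $T=0$ by upper semicontinuity.

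It remains to show that $m(0,j)=0$ for $j<j_*$. At $h=0$ and all small $T$ we have $P(\Omega_1)\to1/2$, so the exponential bound of Lemma 6 holds. This is compatible with Lemma 2 only if $m(0,j)=0$. ∎

Mean-field theory predicts the opposite bending of the transition line at low temperature, and it does become correct at temperatures independent of $N$.

**Proposition.** *Fix a sufficiently small $T>0$ and let $j\to j_0$ as $N\to\infty$. Then $m_z\ge1/2$ and $m\le m_0/4$ for large $N$.*

*Proof.* Let $\mathsf S(\rho)$ be the entropy of one grain. Product trial states bound $f$ from above. Subadditivity of entropy and the de Finetti theorem bound it from below. Together they give

$$f\to\min_\rho[u-ht_x-T\mathsf S].$$

They also show that, at $h=0$, the limiting two-cell states are carried by the minimizers, with $z=z'$. With $\mathbf b=(j_0\mathbf t,wz)$, the minimum at $h=0$ equals the minimum of

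$$\frac{b_z^2}{2w}+\frac{|\mathbf b_\perp|^2}{2j_0}-T\ln\mathrm{Tr}\,e^{-[(S^z)^2-\mathbf b\cdot\mathbf S]/T}.$$

As $T\to0$ the minimizers approach (3). The one-grain gap is $j_0+1/4j_0$ at the charge ordered points. At the superconducting points it is $j_0+1/2$, which is larger.

The displayed expression is thus at most $e_C-T\ln(1+e^{-(j_0+1/4j_0)/T})$ at the former. Near the latter it is at least $e_C-2Te^{-(j_0+1/2-o(1))/T}$. For small $T$, all minimizers therefore have $z^2\ge3/4$ and $|\mathbf t|\le m_0/8$.

The bound on $m_z$ follows from (4) for $\alpha=z$ and Ref. [16]. The bound on $m$ follows from $m\le[f(T,j,0)-f(T,j,h)]/h$ with a small fixed $h$. ∎

For $j$ slightly below $j_*$, an array that is cooled at fixed couplings thus first orders its charges, then becomes a superconductor with $m\ge m_0/2$, and finally returns to a charge ordered insulator. Ref. [2] proposed the first of these steps as an explanation of resistance peaks, using a temperature dependent Josephson coupling. Here it occurs at constant $E$.

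## VII. Conclusions

We have proved that the pseudospin one model has a reentrant superconducting transition in three dimensions, for any fixed $cV/U>1$ and all sufficiently large $c=6N$. In the original units, the superconducting region extends below its zero-temperature threshold in $E$ by at least a constant times

$$\frac U{c^2}\Big(\frac{k_BT}U\Big)^4 .$$

This holds for all $k_BT$ up to a constant times $U/\ln c$, and the insulator reached on cooling has exactly zero superconducting order. One-site mean-field theory misses the effect because its thermal excitations are gapped in both phases.

The result has definite limits. It does not cover the simple cubic array with $c=6$, where Lemma 2 holds but our control of the insulator does not. It does not address $V/U<1/c$, so it does not contradict the renormalization-group result of Ref. [2] in that range. Above the threshold the Coulomb form is not positive definite, and the restriction to three charge states is an essential part of the model. Finally, we have shown that the shift of the transition is at least of order $T^4$ and at most of order $T$. We expect $T^4$ to be the true order, but have not proved it.

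## References

1. E. Šimánek, Solid State Commun. **31**, 419 (1979); K. B. Efetov, Sov. Phys. JETP **51**, 1015 (1980).
2. E. Granato and M. A. Continentino, *Charging effects and quantum crossover in granular superconductors*, Phys. Rev. B **48**, 15977 (1993).
3. P. Fazekas, Z. Phys. B **45**, 215 (1982).
4. R. S. Fishman and D. Stroud, Phys. Rev. B **37**, 1499 (1988).
5. G. Grignani, A. Mattoni, P. Sodano and A. Trombettoni, Phys. Rev. B **61**, 11676 (2000).
6. R. S. Fishman and D. Stroud, Phys. Rev. B **38**, 290 (1988).
7. L. Capriotti, A. Cuccoli, A. Fubini, V. Tognetti and R. Vaia, Phys. Rev. Lett. **91**, 247004 (2003).
8. G. Schmid, S. Todo, M. Troyer and A. Dorneich, Phys. Rev. Lett. **88**, 167208 (2002).
9. E. Andriolo, M. Nguyen, E. Richards and T. Sulejmanpasic, arXiv:2604.09768; R. Mehta, arXiv:2604.28026.
10. L. Goldstein, Phys. Rev. Lett. **5**, 104 (1960).
11. J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978); J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, *ibid.* **62**, 1 (1978).
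12. R. Kotecký and S. B. Shlosman, Commun. Math. Phys. **83**, 493 (1982).
13. M. Biskup, L. Chayes and S. Starr, Commun. Math. Phys. **269**, 611 (2007).
14. E. Størmer, J. Funct. Anal. **3**, 48 (1969).
15. F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).
16. T. Koma and H. Tasaki, Commun. Math. Phys. **158**, 191 (1993).
17. A. S. Holevo, Probl. Inf. Transm. **9**, 177 (1973).
18. Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).
19. J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).
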